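\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\pl}{\partial}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bU}{\mathbf U}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
\Large Uniform Regularity for Incompressible MHD Equations in a Curved Domain with Independent Viscosity and Magnetic Diffusion
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the incompressible MHD equations in a smooth bounded domain of $\R^3$, with the Navier-slip condition for the velocity and a perfectly conducting wall. We prove conormal Sobolev and Lipschitz bounds that are uniform over all viscosities $\mu\in[0,1]$ and all magnetic diffusivities $\nu\in[0,1]$, with no relation between the two. Earlier bounds of this kind for a general curved boundary required $\mu=\nu$, or $\mu,\nu\ge\epsilon$ and $|\mu-\nu|\le C\epsilon^{5/4}$. We also show that the solutions converge to the ideal solution at the rate $(\mu+\nu)^{3/4}$ in $L^2$, $(\mu+\nu)^{1/2}$ in $L^\infty$ and $(\mu+\nu)^{1/4}$ in $H^1$, and that these rates are optimal. The proof replaces the maximum principle, which is unavailable when $\mu\ne\nu$, by a scale invariant family of weighted energy estimates.
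\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with $C^\infty$ boundary $\Gamma$ and outward unit normal $n$. This paper concerns the incompressible MHD equations
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\pl_tu+u\cdot\nabla u-B\cdot\nabla B+\nabla q=\mu\Delta u,\\
&\pl_tB+u\cdot\nabla B-B\cdot\nabla u=\nu\Delta B,\\
&\dv u=\dv B=0
\end{aligned}\right.
\end{equation}
for a velocity $u$, a magnetic field $B$ and a total pressure $q=p+\frac12|B|^2$. The viscosity $\mu$ and the magnetic diffusivity $\nu$ are arbitrary numbers in $[0,1]$. The wall is a perfect conductor along which the fluid slips according to Navier's law:
\begin{equation}\label{bc}
u\cdot n=B\cdot n=0,\qquad (Su\,n)_\tau=-\alpha u_\tau,\qquad \curl B\times n=0\qquad\text{on }\Gamma.
\end{equation}
Here $\alpha\in\R$ is fixed, $Su$ is the symmetric part of $\nabla u$, and the subscript $\tau$ denotes the tangential part. The condition on $Su$ is dropped if $\mu=0$, and the condition on $\curl B$ is dropped if $\nu=0$. Thus $\mu=\nu=0$ is the ideal MHD system. We write $U=(u,B)$ and prescribe
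\begin{equation}\label{ic}
U|_{t=0}=U_0=(u_0,B_0).
\end{equation}
Our aim is to solve this problem on a time interval, and with Lipschitz bounds, that depend on neither $\mu$ nor $\nu$. In particular the magnetic Prandtl number $\mu/\nu$ may stay away from $1$, or tend to $0$ or to $\infty$.

For a flat boundary and $\alpha=0$, Xiao, Xin and Wu \cite{XXW} proved uniform $H^3$ bounds. Duan, Xiao and Xin \cite{DXX} did the same for a flat insulating wall. Curvature or friction generally creates a weak boundary layer, as Iftimie and Sueur \cite{IS} showed for the Navier--Stokes equations, and second normal derivatives are then not uniformly bounded. Masmoudi and Rousset \cite{MR} dealt with this for the Navier--Stokes equations by combining conormal energy estimates with an $L^\infty$ estimate of one normal derivative. The latter uses the maximum principle and the Green function of a scalar equation.

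For MHD in a curved domain, Meng and Wang \cite{MW} obtained conormal estimates weighted by the viscosity. Li and Zhang \cite{LZ} extended the theorem of \cite{MR} to the case $\mu=\nu$, with Navier conditions on both fields. The work closest to ours is that of Du and Luo \cite{DL}, who treat \eqref{mhd}--\eqref{ic} under the assumption
\begin{equation}\label{DLcond}
\mu,\nu\ge\epsilon,\qquad |\mu-\nu|\le C\epsilon^{5/4},\qquad \mu,\nu\to0\ \text{ as }\epsilon\to0,
\end{equation}
which forces $\mu/\nu\to1$. Both \cite{LZ} and \cite{DL} reduce the $L^\infty$ estimate to scalar equations by adding and subtracting the equations for the vorticity and the current. When $\mu\ne\nu$ this produces the source $(\nu-\mu)\Delta\curl B$. In \cite{DL} that source is controlled by means of \eqref{DLcond} and estimates for $\pl_tU$.

Rates of convergence for the Navier--Stokes equations with slip conditions are given in \cite{IS,GK,WXZ,XX}. For MHD with $\mu=\nu=\epsilon$, the rates in \cite{LZ} are $\epsilon^{3/4}$ in $L^2$, $\epsilon^{1/4}$ in $H^1$ and $\epsilon^{3/10}$ in $L^\infty$. Limits of weak solutions with extreme magnetic Prandtl numbers are studied in \cite{NTTZ}, where uniform interior regularity is a hypothesis.

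We now fix the notation. Let $z=\operatorname{dist}(x,\Gamma)$. Choose $r\in(0,1/4)$ such that $(y,z)\mapsto y-zn(y)$ is a diffeomorphism from $\Gamma\times[0,4r)$ onto $\{z<4r\}$. We extend $n$ smoothly to $\overline\Omega$, so that $n=-\nabla z$ for $z\le r$ and $n=0$ for $z\ge2r$. Local coordinates $(y_1,y_2)$ on $\Gamma$ give a \emph{chart} $(y_1,y_2,z)$, in which we use the commuting fields
\[
Z_1=\pl_{y_1},\qquad Z_2=\pl_{y_2},\qquad Z_3=z\pl_z .
\]
The field $Z_3$ does not depend on the chart. Let $(X_i)$ be a finite family generating the smooth vector fields on $\overline\Omega$ that are tangent to $\Gamma$. For a word $I=(i_1,\dots,i_k)$ put $X^I=X_{i_1}\cdots X_{i_k}$ and $|I|=k$. With $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and inner product of $L^2$, set
\[
\|f\|_k^2=\sum_{|I|\le k}\|X^If\|^2,\qquad
\|f\|_{k,\infty}=\sum_{|I|\le k}\|X^If\|_{L^\infty},\qquad
\|f\|_{E^k}=\|f\|_k+\|\nabla f\|_{k-1}.
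\]
These norms define the spaces $H^k_{co}$, $W^{k,\infty}_{co}$ and $E^k$. We measure gradients in a space $Y$ of Morrey type, defined by
\begin{equation}\label{Ydef}
\|f\|_*^2=\sup_{0<\delta\le r}\frac1\delta\int_{\{z<\delta\}}|f|^2\,dx,\qquad
\|f\|_Y=\|f\|_4+\sum_{|I|\le3}\big(\|X^If\|_*+\|X^IZ_3f\|_*\big).
\end{equation}
The space $Y$ contains $E^4$ and $W^{4,\infty}_{co}$, and it is contained in $W^{1,\infty}_{co}$ (Proposition \ref{pY}). Finally, let
\[
\cN_m(U)=\|U\|_{E^m}^2+\|\nabla U\|_Y^2 .
\]
A vector field is called \emph{admissible} if it is divergence free and tangent to $\Gamma$. A pair of fields is admissible if both members are.

Our first theorem is the uniform regularity.

\begin{thm}\label{T1}
Let $m\ge5$ be an integer and $R>0$. There are $T>0$ and $C>0$, depending only on $\Omega,\alpha,m,R$, such that the following holds for every admissible $U_0$ with $\cN_m(U_0)\le R$.

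\emph{(i)} For every $(\mu,\nu)\in[0,1]^2$, problem \eqref{mhd}--\eqref{ic} has a unique solution $U=U^{\mu,\nu}\in C([0,T];L^2)$ satisfying
\begin{equation}\label{main}
\begin{aligned}
\sup_{0\le t\le T}\big(\cN_m(U)+\|\nabla U\|_{1,\infty}^2\big)
&+\mu\int_0^T\big(\|\nabla u\|_m^2+\|\nabla^2u\|_{m-1}^2\big)\,dt\\
&+\nu\int_0^T\big(\|\nabla B\|_m^2+\|\nabla^2B\|_{m-1}^2\big)\,dt\le C .
\end{aligned}
\end{equation}

\emph{(ii)} Suppose also that $\mu,\nu>0$, that $\nabla^2U_0\in H^4_{co}$ and that $U_0$ satisfies \eqref{bc}. Let $\dot U_0$ be the initial value of $\pl_tU$ computed from \eqref{mhd}. If $\dot U_0\in E^4$, then $\|\pl_tU\|_{L^\infty(0,T;E^4)}\le C\|\dot U_0\|_{E^4}$.
\end{thm}

The second theorem contains the vanishing dissipation limit along any path, as well as the limits in which only one coefficient tends to zero.

\begin{thm}\label{T2}
Under the assumptions of Theorem \ref{T1}\,(i), let $(\mu,\nu),(\mu',\nu')\in[0,1]^2$ and put
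\[
\widetilde U=U^{\mu',\nu'}-U^{\mu,\nu},\qquad
\sigma=|(\mu')^{3/4}-\mu^{3/4}|+|(\nu')^{3/4}-\nu^{3/4}| .
\]
Then, on $[0,T]$ and with $C=C(\Omega,\alpha,m,R)$,
\begin{equation}\label{rates}
\|\widetilde U\|_3\le C\sigma,\qquad
\|\widetilde U\|_{L^\infty}\le C\sigma^{2/3},\qquad
\|\widetilde U\|_{H^1}\le C\sigma^{1/3}.
\end{equation}
In particular, with $\epsilon=\max(\mu,\nu)$, the difference $U^{\mu,\nu}-U^{0,0}$ is $O(\epsilon^{3/4})$ in $L^2$, $O(\epsilon^{1/2})$ in $L^\infty$ and $O(\epsilon^{1/4})$ in $H^1$, uniformly on $[0,T]$. If $\Omega$ is the unit ball, $\alpha\ne0$ and $u_0=B_0=e_3\times x$, then the suprema in time of these three norms have lower bounds of the same orders as $\epsilon\to0$.
\end{thm}

Theorem \ref{T1} removes \eqref{DLcond} from the theorem of \cite{DL} and lowers the threshold $m\ge6$ to $m\ge5$. Part (i) assumes nothing about time derivatives and no compatibility condition beyond tangency. It applies, for instance, to all admissible data in $H^5(\Omega)$. It also covers the data of \cite{DL}, for which part (ii) recovers the bound on $\pl_tU$ stated there; see Remark \ref{rDL}. There are two respects in which we assume more than earlier work. We take $\Gamma$ to be $C^\infty$, whereas \cite{DL,LZ} take it to be $C^{m+2}$. Also, for $\mu=\nu$ and $m>6$, the result of \cite{LZ} needs only $\nabla U_0\in W^{1,\infty}_{co}$ in place of $\nabla U_0\in Y$.

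Let us describe the proof. The general scheme is that of \cite{MR}. As in \cite{DL}, the normal derivatives are recovered from
\[
\eta=(\curl u-Ku)\times n,\qquad j=\curl B\times n,
\]
where the matrix $K$ is chosen so that $\eta$, like $j$, vanishes on $\Gamma$. These quantities satisfy
\begin{equation}\label{sketch}
\pl_t\eta+u\cdot\nabla\eta-B\cdot\nabla j-\mu\Delta\eta=\cdots,\qquad
\pl_tj+u\cdot\nabla j-B\cdot\nabla\eta-\nu\Delta j=\cdots .
\end{equation}
For $\mu\ne\nu$, transport and diffusion cannot be diagonalized simultaneously. Energy estimates do not require this, so we look for an energy estimate that scales like $L^\infty$ in the variable $z$. The norm $\|\cdot\|_*$ has this scaling, and it is equivalent to the supremum over $\delta$ of the $L^2$ norms with weights
\[
w_\delta(z)=\frac{\delta}{(\delta+z)^2}.
\]
A direct weighted estimate of \eqref{sketch} leaves the term $\mu\int w_\delta''|\eta|^2$, which has the wrong sign. We therefore first apply the conormal operator $\Theta=z\pl_z-1$. It satisfies
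\[
\Theta\pl_z^2=L\Theta,\qquad L=\pl_z^2-\frac2z\pl_z .
\]
This is the classical substitution that relates radial Laplacians in different dimensions. The point is that $L$ is dissipative for \emph{every} weight $w_\delta$, while $\|\Theta f\|_*$ controls both $\|f\|_*$ and $\|Z_3f\|_*$, and hence a supremum in $z$. The scale $\delta$ is never compared with $\sqrt\mu$ or $\sqrt\nu$, so the two boundary layers may have unrelated widths.

For the conormal estimates we use Lie derivatives that preserve admissibility, a device used by Lindblad \cite{Li} for free boundary flows. Section \ref{S2} collects the inequalities we need, Section \ref{S3} proves the a priori estimates, and Section \ref{S4} proves the two theorems.

\section{Preliminaries}\label{S2}

Constants implicit in $\lesssim$ and $\approx$ never depend on $\mu$, $\nu$ or $\delta$. We fix a smooth function $\rho$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. A \emph{conormal operator of order $k$} is a sum $\sum_{|I|\le k}c_IX^I$ with smooth, possibly matrix valued, coefficients. The commutator $[\nabla,X^I]$ is a conormal operator of order $|I|-1$ composed with $\nabla$.

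Multiplication by a smooth function is bounded in all our norms, so we may localize. For functions supported in a fixed compact subset of $\Omega$, the norms $\|\cdot\|_k$ and $\|\cdot\|_Y$ are equivalent to those of $H^k$ and $H^4$. A function supported in a chart is regarded as a function on $\R^3_+=\{(y,z):z>0\}$ that vanishes for $z\ge1$. For such functions we obtain equivalent norms by using $Z^\beta$, $\beta\in\mathbb N^3$, in place of $X^I$, the measure $dy\,dz$, and all $\delta>0$ in \eqref{Ydef}. All functions on $\R^3_+$ below vanish for $z\ge1$.

\subsection{Product and embedding inequalities}

The following Gagliardo--Nirenberg--Moser inequality is proved in \cite{Gu}; see also \cite{MR}.

\begin{prop}\label{pG}
If $|I|+|J|\le k$, then $\|X^If\,X^Jg\|\lesssim\|f\|_{L^\infty}\|g\|_k+\|g\|_{L^\infty}\|f\|_k$.
\end{prop}

Applying it also to first conormal derivatives, at order $k-1$, we obtain
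\begin{equation}\label{tame}
\|X^If\,X^Jg\|\lesssim\|f\|_{1,\infty}\|g\|_k+\|g\|_{1,\infty}\|f\|_k
\qquad\text{if }|I|,|J|\le k,\quad |I|+|J|\le k+1 .
\end{equation}

\begin{prop}\label{pY}
The following inequalities hold on $\Omega$ and on $\R^3_+$:
\begin{gather}
\|f\|_{1,\infty}\lesssim\|f\|_Y\lesssim\|f\|_{E^4},\qquad
\|f\|_{L^\infty}\lesssim\|f\|_{E^3},\qquad
\|fg\|_Y\lesssim\|f\|_Y\|g\|_Y,\label{emb}\\
\|X^If\,X^Jg\|\lesssim\|f\|_Y\|g\|_3\qquad\text{if }|I|,|J|\le3,\quad|I|+|J|\le4 .\label{mult}
\end{gather}
On $\R^3_+$, with $\Theta=Z_3-1$, we have moreover
\begin{gather}
\|f\|_Y\approx\|f\|_4+\sum_{|\beta|\le3}\|Z^\beta\Theta f\|_*,\label{Yeq}\\
\big\|[Z^\beta\Theta,a]Z_if\big\|_*\lesssim\big(\|a\|_Y+\|\pl_za\|_{L^\infty}\big)\|f\|_Y\qquad\text{if }|\beta|\le3 .\label{Ycomm}
\end{gather}
For $i=3$ the term $\|\pl_za\|_{L^\infty}$ can be omitted.
\end{prop}

\begin{proof}
Away from $\Gamma$, \eqref{emb} and \eqref{mult} follow from $H^2\subset L^\infty$. So we work on $\R^3_+$. Put
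\[
\la f\ra(z)=\sum_{|\beta|\le3}\|Z^\beta f(\cdot,z)\|_{L^2(\R^2)} .
\]
With the obvious meaning of $\|\cdot\|_*$ for functions of $z$ alone, $\|f\|_Y\approx\|f\|_4+\|\la f\ra\|_*+\|\la Z_3f\ra\|_*$. The Sobolev inequality on the interval $(z,2z)$ gives
\[
\|h(\cdot,z)\|_{L^2(\R^2)}^2\lesssim\frac1z\int_z^{2z}\!\!\int_{\R^2}\big(|h|^2+|Z_3h|^2\big),
\]
and therefore
\begin{equation}\label{supz}
\sup_{z>0}\,\la f\ra(z)\lesssim\|f\|_Y .
\end{equation}
We also have
\begin{equation}\label{elem}
\|h\|_*\le\sup_{z>0}\|h(\cdot,z)\|_{L^2(\R^2)}\lesssim\|h\|+\|\pl_zh\|,\qquad \|zh\|_*\le\|h\| .
\end{equation}
Together with $H^2(\R^2)\subset L^\infty(\R^2)$, these facts prove the embeddings in \eqref{emb}.

If $|\beta|,|\gamma|\le3$ and $|\beta|+|\gamma|\le4$, then for each $z$
\begin{equation}\label{slice}
\|Z^\beta f\,Z^\gamma g\|_{L^2(\R^2)}\lesssim\la f\ra\la g\ra .
\end{equation}
Indeed, either one of the orders is at most $1$ and we use $H^2(\R^2)\subset L^\infty$, or both equal $2$ and we use $H^1(\R^2)\subset L^4$. Inequalities \eqref{supz} and \eqref{slice} imply \eqref{mult}. They also give
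\[
\la fg\ra+\la Z_3(fg)\ra\lesssim\|f\|_Y\big(\la g\ra+\la Z_3g\ra\big)+\|g\|_Y\la Z_3f\ra .
\]
Since $\|fg\|_4$ is bounded by Proposition \ref{pG}, the product inequality in \eqref{emb} follows.

Next, $\Theta h=z^2\pl_z(h/z)$, so that
\[
h(y,z)=-\int_1^\infty(\Theta h)(y,\lambda z)\,\frac{d\lambda}{\lambda^2}.
\]
The norm $\|\cdot\|_*$ is invariant under dilations in $z$. Hence $\|h\|_*\le\|\Theta h\|_*$ and $\|Z_3h\|_*\le2\|\Theta h\|_*$. Taking $h=Z^\beta f$ proves \eqref{Yeq}.

Finally, write
\[
[Z^\beta\Theta,a]Z_if=[Z^\beta,a]Z_i\Theta f+[Z^\beta,Z_3a]Z_if+(Z_3a)Z^\beta Z_if .
\]
By \eqref{slice}, the first two terms have $L^2(\R^2)$ norm $\lesssim\la a\ra\la\Theta f\ra+\la Z_3a\ra\la f\ra$. We bound $\la a\ra$ and $\la f\ra$ by \eqref{supz}, and the other two factors in $\|\cdot\|_*$. If $i=3$, the $\|\cdot\|_*$ norm of the last term is at most $\|Z_3a\|_{L^\infty}\|f\|_Y$. If $i=1,2$, it is at most $\|\pl_za\|_{L^\infty}\|zZ^\beta Z_if\|_*\le\|\pl_za\|_{L^\infty}\|f\|_4$, by \eqref{elem}.
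\end{proof}

\subsection{Weighted estimates for the normal operator}

Write $(f,g)_w=\int_{\R^3_+}w\,f\cdot g\,dy\,dz$ and $\|f\|_w^2=(f,f)_w$. Since $\pl_z\Theta f=z\pl_z^2f$, the operator $L=\pl_z^2-2z^{-1}\pl_z$ satisfies
\begin{equation}\label{inter}
L\Theta f=z\pl_z^3f-\pl_z^2f=\Theta\pl_z^2f .
\end{equation}

\begin{prop}\label{pW}
The weights $w_\delta=\delta(\delta+z)^{-2}$ satisfy
\begin{equation}\label{wsup}
\tfrac14\|h\|_*^2\le\sup_{\delta>0}\|h\|_{w_\delta}^2\le\|h\|_*^2 .
\end{equation}
If $w=w_\delta$, $f,g,h\in C_c^\infty(\overline{\R^3_+})$ and $f=g=0$ at $z=0$, then
\begin{equation}\label{wL}
\begin{gathered}
-(Lf,f)_w\ge\|\pl_zf\|_w^2,\\
|(\pl_zh,g)_w|\le5\|h\|_w\|\pl_zg\|_w,\qquad
|(Lf,g)_w|\le9\|\pl_zf\|_w\|\pl_zg\|_w .
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
The lower bound in \eqref{wsup} holds because $w_\delta\ge1/(4\delta)$ on $(0,\delta)$. For the upper bound,
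\[
\|h\|_w^2=\int_0^\infty(-w'(s))\Big(\int_{\{z<s\}}|h|^2\Big)ds\le\|h\|_*^2\int_0^\infty(-sw'(s))\,ds=\|h\|_*^2 .
\]
Since $f=O(z)$, integration by parts produces no boundary terms and gives
\[
-(Lf,f)_w=\|\pl_zf\|_w^2-\frac12\int_{\R^3_+}\Big(w'+\frac{2w}z\Big)'|f|^2,
\qquad w'+\frac{2w}{z}=\frac{2\delta^2}{z(\delta+z)^3}.
\]
The last function is decreasing, which proves the first inequality in \eqref{wL}.

As $w$ is decreasing, $w(z)^{1/2}|g(y,z)|\le\int_0^zw^{1/2}|\pl_zg|$. Hardy's inequality therefore yields $\|g/z\|_w\le2\|\pl_zg\|_w$. The other two inequalities follow from this, one integration by parts, and $|zw'|\le2w$.
\end{proof}

\subsection{Interpolation inequalities}

The next proposition is needed only for Theorem \ref{T2}.

\begin{prop}\label{pI}
Let $0<\delta\le1$, let $P$ be a conormal operator of order at most $3$, and let $\psi\in H^1(\Omega)$. Then
\begin{gather}
|(Pf,\pl_i\psi)|\lesssim\|f\|_Y\big(\delta^{1/2}\|\nabla\psi\|+\delta^{-1/2}\|\psi\|\big),\label{split}\\
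\|f\|_{L^\infty}\lesssim\delta^{-1/2}\|f\|_2+\delta\big(\|f\|_Y+\|\nabla f\|_Y\big).\label{linf}
\end{gather}
\end{prop}

\begin{proof}
The function $\phi=Pf$ satisfies $\|\phi\|_1+\|\phi\|_*+\|Z_3\phi\|_*\lesssim\|f\|_Y$. Let $\phi_1=\rho(2z/(r\delta))\phi$ and $\phi_2=\phi-\phi_1$. Then $\|\phi_1\|\lesssim\delta^{1/2}\|\phi\|_*$. The function $\phi_2$ vanishes near $\Gamma$, and
\[
\|\nabla\phi_2\|\lesssim\delta^{-1/2}\|\phi\|_*+\|\phi\|_1+\|z^{-1}Z_3\phi\|_{L^2(r\delta/2<z<r)}\lesssim\delta^{-1/2}\|f\|_Y .
\]
In the last step we summed over dyadic intervals in $z$. Now \eqref{split} follows from $(\phi,\pl_i\psi)=(\phi_1,\pl_i\psi)-(\pl_i\phi_2,\psi)$.

In a chart, averaging over $(z,z+\delta)$ gives $\|f(\cdot,z)\|_{H^2(\R^2)}\lesssim\delta^{-1/2}\|f\|_2+\delta\sup\la\pl_zf\ra$. With \eqref{supz} and the interior Sobolev inequality, this proves \eqref{linf}.
\end{proof}

\subsection{Hodge type estimates and Lie derivatives}

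For admissible $v\in H^1$ we have the classical estimate (see \cite{CS})
\begin{equation}\label{hodge}
\|\nabla v\|\lesssim\|\curl v\|+\|v\| .
\end{equation}
If $\dv v=0$, a direct computation gives
\begin{equation}\label{recover}
\pl_kv_i=n_k(\curl v\times n)_i+(\pl_k-n_k\,n\cdot\nabla)v_i+n_k\sum_l(n_l\pl_i-n_i\pl_l)v_l .
\end{equation}
The last two terms involve only vector fields tangent to $\Gamma$.

\begin{prop}\label{pA}
Let $v$ be admissible, with components $v^1,v^2,v^3$ in a chart, and let $\chi$ be a cutoff supported in that chart. Then $\chi v\cdot\nabla=\sum a_iZ_i$, where $a_1=\chi v^1$, $a_2=\chi v^2$, $a_3=\chi v^3/z$, and
\[
\|a_i\|_{E^{k-1}}\lesssim\|v\|_{E^k}\qquad(k\ge2).
\]
Consequently $v\cdot\nabla=\sum a_iX_i$ on $\Omega$, with coefficients that obey the same bound.
\end{prop}

\begin{proof}
Only $a_3$ needs attention. Since $\dv v=0$, the function $h=\pl_z(\chi v^3)$ is a first order conormal operator applied to $v$. Thus $\|h\|_{E^{k-1}}\lesssim\|v\|_{E^k}$. Since $v^3=0$ on $\Gamma$, we have $a_3(y,z)=\int_0^1h(y,\lambda z)\,d\lambda$. The dilation $z\mapsto\lambda z$ commutes with the $Z_i$, multiplies $\pl_z$ by $\lambda$, and has norm $\lambda^{-1/2}$ on $L^2$. Minkowski's inequality gives the bound. The last statement follows by a partition of unity.
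\end{proof}

For a smooth field $X$ tangent to $\Gamma$, define
\begin{align*}
\cL_Xv&=X\cdot\nabla v-v\cdot\nabla X+(\dv X)v=\curl(v\times X)+X\dv v,\\
\cM_Xv&=X\cdot\nabla v+\sum_lv_l\nabla(X\cdot e_l)=\curl v\times X+\nabla(X\cdot v).
\end{align*}
These are the Lie derivatives of $v$ viewed as a $2$-form and as a $1$-form. Let $\cL^I$ and $\cM^I$ be the compositions that correspond to $X^I$. Both differ from $X^I$ by conormal operators of order $|I|-1$. In particular $\sum_{|I|\le k}\|\cL^Iv\|\approx\|v\|_k$. Let $\PP$ be the orthogonal projection of $L^2$ onto the admissible fields.

\begin{prop}\label{pL}
\emph{(a)} $\cL^I\curl=\curl\cM^I$ and $\cM^I\nabla=\nabla X^I$.

\emph{(b)} If $v$ is admissible, so is $\cL^Iv$. If $\xi\times n=0$ on $\Gamma$, then $\cM^I\xi\times n=0$ on $\Gamma$.

\emph{(c)} If $v$ is admissible, then $|(\cL^I\nabla\pi,\cL^Iv)|\lesssim\|\nabla\pi\|_{|I|-1}\|\cL^Iv\|$, where $\|\cdot\|_{-1}=0$.

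\emph{(d)} $\PP$ is bounded on $H^k_{co}$ for every $k\ge0$.
\end{prop}

\begin{proof}
Part (a) follows from the second expressions for $\cL_X$ and $\cM_X$.

For (b), recall that the curl of a field that is normal on $\Gamma$ is admissible. If $v$ is admissible, then $v\times X$ is normal on $\Gamma$, so $\cL_Xv$ is admissible. If $\xi$ is normal on $\Gamma$, then $\curl\xi$ is tangent and $X\cdot\xi=0$ there. Hence $\curl\xi\times X$ and $\nabla(X\cdot\xi)$ are both normal on $\Gamma$.

By (a) and (b), $(\cL^I\nabla\pi,\cL^Iv)=((\cL^I-\cM^I)\nabla\pi,\cL^Iv)$, which proves (c). For smooth $f=\PP f+\nabla\pi$, part (c) gives $\|\PP f\|_k\lesssim\|f\|_k+\|f-\PP f\|_{k-1}$. Part (d) follows by induction and density.
\end{proof}

The traces of $\cL_Xv$ and $\cM_Xv$ are obtained by applying differential operators on $\Gamma$ to the trace of $v$. Therefore (b) remains valid for fields whose conormal derivatives of order at most $|I|$ lie in $H^1$.

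\section{A priori Estimates}\label{S3}

Set $D=\operatorname{diag}(\mu\,\mathrm{Id}_3,\nu\,\mathrm{Id}_3)$ and
\[
\cA(U)(v,b)=(u\cdot\nabla v-B\cdot\nabla b,\ u\cdot\nabla b-B\cdot\nabla v).
\]
For admissible $U$, the operator $\cA(U)$ is skew-symmetric in $L^2$. For the construction of solutions we allow an admissible force $f$, and consider
\begin{equation}\label{forced}
\pl_tU+\cA(U)U+(\nabla q,0)=D\Delta U+f,\qquad\dv u=\dv B=0 .
\end{equation}
The operators $\cL^I$ and $\PP$ act on each member of a pair.

\begin{thm}\label{T3}
Let $m\ge5$ and $\mu,\nu\in(0,1]$. Let $U\in C^\infty([0,T]\times\overline\Omega)$ solve \eqref{forced} and \eqref{bc}, and put $\Lambda(t)=1+\cN_m(U(t))$. Then for $0\le t\le T$
\begin{equation}\label{apriori}
\Lambda(t)+\int_0^t\big(\|D^{1/2}\nabla U\|_m^2+\|D^{1/2}\nabla^2U\|_{m-1}^2\big)
\le C\Lambda(0)+C\int_0^t\big(\Lambda^2+\|f\|_{H^m}^2\big),
\end{equation}
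where $C$ depends only on $\Omega$, $\alpha$ and $m$.
\end{thm}

The proof occupies Sections \ref{S31}--\ref{S34}. We use the abbreviations
\[
\bU=(U,\nabla U),\qquad G=\Lambda^2+\|\nabla q\|_{m-1}^2+\|f\|_{H^m}^2 .
\]
By \eqref{emb}, $\|\bU\|_{m-1}+\|\bU\|_Y+\|\bU\|_{1,\infty}\lesssim\Lambda^{1/2}$.

Differentiating $u\cdot n=0$ along $\Gamma$ gives $2(Su\,n)_\tau=\curl u\times n-2u\cdot\nabla n$. Hence the Navier condition is equivalent to
\begin{equation}\label{K}
(\curl u-Ku)\times n=0\ \text{ on }\Gamma,\qquad\text{where}\quad Kv=2n\times(v\cdot\nabla n-\alpha v).
\end{equation}
The matrix $K$ is smooth on $\overline\Omega$, and $Kn=0$ on $\Gamma$.

\subsection{Conormal energy estimates}\label{S31}

For $0\le k\le m$ and a small constant $\kappa>0$, define
\begin{gather*}
(v,\phi)_k=\sum_{|I|\le k}\kappa^{|I|}(\cL^Iv,\cL^I\phi),\\
\mathfrak a_k(v,\phi)=\sum_{|I|\le k}\kappa^{|I|}\Big\{\big(\cM^I(\curl v-Kv),\curl\cL^I\phi\big)+\big(\cL^I\curl(Kv),\cL^I\phi\big)\Big\}.
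\end{gather*}

\begin{lem}\label{lform}
The constant $\kappa$ can be fixed so that, for admissible $v$ with $v,\nabla v\in H^k_{co}$,
\begin{equation}\label{coer}
\mathfrak a_k(v,v)\ge c\|\nabla v\|_k^2-C\|v\|_k^2,\qquad c>0 .
\end{equation}
If also $\nabla^2v\in H^k_{co}$ and $v$ satisfies \eqref{K}, then $-(\Delta v,\phi)_k=\mathfrak a_k(v,\phi)$ whenever $\phi,\nabla\phi\in H^k_{co}$. Both statements remain true with $K$ replaced by $0$, which is the case of the magnetic field.
\end{lem}

\begin{proof}
For $|I|=l$ we have
\[
\|\cM^I(\curl v-Kv)-\curl\cL^Iv\|+\|X^I\nabla v-\nabla\cL^Iv\|\lesssim\|\nabla v\|_{l-1}+\|v\|_l .
\]
The field $\cL^Iv$ is admissible, so \eqref{hodge} applies to it. By Young's inequality, the sum over $|I|=l$ of the braces in $\mathfrak a_k(v,v)$ is at least
\[
c\|\nabla v\|_l^2-C\|\nabla v\|_{l-1}^2-C\|v\|_l^2 .
\]
Multiplying by $\kappa^l$ and summing gives \eqref{coer} for small $\kappa$.

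For the second statement let $\xi=\curl v-Kv$. Then $-\cL^I\Delta v=\curl\cM^I\xi+\cL^I\curl(Kv)$, and $\cM^I\xi\times n=0$ on $\Gamma$ by Proposition \ref{pL}. Integration by parts therefore produces no boundary term.
\end{proof}

\begin{lem}\label{lco}
Under the assumptions of Theorem \ref{T3},
\[
\|U(t)\|_m^2+\int_0^t\|D^{1/2}\nabla U\|_m^2\lesssim\Lambda(0)+\int_0^tG .
\]
\end{lem}

\begin{proof}
Take the product $(\cdot,\cdot)_m$ of \eqref{forced} with $U$. The two diffusion terms are treated separately by Lemma \ref{lform}. The pressure term is $\lesssim\|\nabla q\|_{m-1}\|u\|_m$ by Proposition \ref{pL}\,(c). By skew-symmetry, the transport term contributes only the commutators $[\cL^I,\cA(U)]U$ with $|I|\le m$. Each of these is a sum of smooth multiples of products
\[
X^JU\,X^{J'}\bU,\qquad |J|+|J'|\le m,\quad|J'|\le m-1 .
\]
If $|J|=0$, we bound $U$ in $L^\infty$. Otherwise we apply Proposition \ref{pG} at order $m-1$ to $X_iU$ and $\bU$. In both cases the $L^2$ norm is $\lesssim\|\bU\|_{L^\infty}\|U\|_{E^m}\lesssim\Lambda$. Integration in time finishes the proof.
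\end{proof}

\subsection{Normal derivative estimates}\label{S32}

Let
\[
W=W[U]=\big((\curl u-Ku)\times n,\ \curl B\times n\big).
\]
This function vanishes on $\Gamma$ and for $z\ge2r$. From \eqref{recover} and \eqref{emb} we get
\begin{equation}\label{UW}
\begin{gathered}
\|U\|_{E^k}\approx\|U\|_k+\|W\|_{k-1},\qquad
\|\nabla U\|_Y\lesssim\|W\|_Y+\|U\|_{E^5},\\
\|D^{1/2}\nabla^2U\|_{m-1}\lesssim\|D^{1/2}\nabla W\|_{m-1}+\|D^{1/2}\nabla U\|_m+\|U\|_{E^m}.
\end{gathered}
\end{equation}

We apply the first order linear operator $W[\,\cdot\,]$, which commutes with $D$, to \eqref{forced}. The second derivatives of $U$ in $W[\cA(U)U]$ and in $\cA(U)W$ coincide. Therefore
\begin{equation}\label{Weq}
\pl_tW+\cA(U)W-D\Delta W=Q(\bU,\bU)+\big((K\nabla q)\times n,0\big)+W[f]+D\mathcal RU .
\end{equation}
Here $Q$ is bilinear and $\mathcal RU=W[\Delta U]-\Delta W[U]$ is a linear differential operator of second order. Both have smooth coefficients independent of $\mu$ and $\nu$.

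Choose finitely many cutoffs, each supported in a chart, whose sum is $1$ on $\{z\le2r\}$. Let $\chi$ be one of them and set $V=\chi W$. In the chart, $\Delta=\pl_z^2+\sum_{i,l\le2}Z_ig^{il}Z_l$ up to first order terms, with $(g^{il})$ smooth and positive definite. Those first order terms applied to $V$, the commutator $[\Delta,\chi]W$, and $\chi\mathcal RU$ are all linear second order expressions in $U$. We write them in divergence form and obtain, on $\R^3_+$,
\begin{equation}\label{model}
\begin{gathered}
\pl_tV+\sum_{i=1}^3A_iZ_iV-D\Big(\pl_z^2V+\sum_{i,l\le2}Z_i(g^{il}Z_lV)\Big)=F+D\big(Z_1H_1+Z_2H_2+\pl_zH_3\big),\\
V|_{z=0}=0,
\end{gathered}
\end{equation}
where
\begin{equation}\label{Fform}
F=Q_1(\bU,\bU)+DH_0+\chi\big((K\nabla q)\times n,0\big)+\chi W[f].
\end{equation}
Here $Q_1$ is bilinear and $H=(H_0,\dots,H_3)$ is linear in $\bU$, with smooth compactly supported coefficients. The coefficients $A_i$ and $g^{il}$ have been cut off outside a neighborhood of $\operatorname{supp}\chi$. The $A_i$ are symmetric $6\times6$ matrices, linear in $U$, whose entries are given by Proposition \ref{pA}.

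We claim that, with $A=(A_1,A_2,A_3)$,
\begin{equation}\label{coef}
\begin{gathered}
\|(A,V,H)\|_{m-1}+\|(A,V,H)\|_Y+\|\pl_z(A_1,A_2)\|_{L^\infty}\lesssim\Lambda^{1/2},\\
\|F\|_{m-1}+\|F\|_Y\lesssim G^{1/2}.
\end{gathered}
\end{equation}
The first line follows from Proposition \ref{pA} and $E^{m-1}\subset Y$. For the second line, $Q_1$ is bounded by Propositions \ref{pG} and \ref{pY}, and $W[f]$ by $H^{m-1}\subset Y$. Since $Kn=0$ on $\Gamma$, each component of $K\nabla q$ is a tangent vector field applied to $q$. Hence
\[
\|K\nabla q\|_Y\lesssim\|K\nabla q\|_{E^4}\lesssim\|\nabla q\|_4 ,
\]
and \eqref{coef} is proved.

The following energy inequality for \eqref{model} serves both here and in the $L^\infty$ estimates.

\begin{lem}\label{lmodel}
Let $k\ge0$, and let $(P,w)$ be either $(\mathrm{Id},1)$ or $(\Theta,w_\delta)$. For a smooth compactly supported solution of \eqref{model} and $|\beta|\le k$, put
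\begin{gather*}
\theta_\beta=Z^\beta PV,\qquad F_\beta=Z^\beta PF-\sum_i[Z^\beta P,A_i]Z_iV,\\
h_\beta=\|Z^\beta H\|_w+\|Z^\beta PH\|_w+\sum_{i,l\le2}\|[Z^\beta P,g^{il}]Z_lV\|_w .
\end{gather*}
Then, with all sums taken over $|\beta|\le k$,
\begin{equation}\label{energy}
\begin{aligned}
&\sum\|\theta_\beta(t)\|_w^2+\int_0^t\sum\|D^{1/2}\nabla\theta_\beta\|_w^2\\
&\qquad\lesssim\sum\|\theta_\beta(0)\|_w^2+\int_0^t\sum\big(\|A\|_{1,\infty}\|\theta_\beta\|_w^2+\|F_\beta\|_w\|\theta_\beta\|_w+h_\beta^2\big).
\end{aligned}
\end{equation}
The constant is independent of $\delta>0$ and of $\mu,\nu\in(0,1]$.
\end{lem}

\begin{proof}
Let $L_P=\pl_z^2$ in the first case and $L_P=L$ in the second. In both cases $P\pl_z^2=L_PP$, by \eqref{inter}, and the inequalities \eqref{wL} hold for the pair $(L_P,w)$. By homogeneity,
\[
Z_3L_P=L_P(Z_3-2),\qquad Z_3\pl_z=\pl_z(Z_3-1).
\]
Applying $Z^\beta P$ to \eqref{model} therefore gives
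\begin{align*}
&\pl_t\theta_\beta+\sum_iA_iZ_i\theta_\beta-D\Big(L_P\theta_\beta+\sum_{i,l\le2}Z_i(g^{il}Z_l\theta_\beta)\Big)\\
&\qquad=F_\beta+D\big(Z_1H_{1,\beta}+Z_2H_{2,\beta}+\pl_zH_{3,\beta}\big)+D\sum_{\gamma\prec\beta}c_{\beta\gamma}L_P\theta_\gamma .
\end{align*}
Here $\gamma\prec\beta$ means that $\gamma=(\beta_1,\beta_2,\gamma_3)$ with $\gamma_3<\beta_3$. The $c_{\beta\gamma}$ are constants, and $\|H_{i,\beta}\|_w\lesssim\sum_{|\gamma|\le k}h_\gamma$. Every $\theta_\beta$ vanishes at $z=0$.

Take the product $(\cdot,\cdot)_w$ with $\theta_\beta$. Since the $A_i$ are symmetric and $|zw'|\le2w$, integration by parts gives
\[
|(A_iZ_i\theta_\beta,\theta_\beta)_w|\lesssim\|A\|_{1,\infty}\|\theta_\beta\|_w^2 .
\]
The matrix $D$ is diagonal, so all terms containing it can be estimated one component at a time. We use \eqref{wL} in $z$, and integration by parts and the ellipticity of $(g^{il})$ in $y$. Young's inequality and $D\le\mathrm{Id}$ then yield
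\begin{align*}
\frac d{dt}\|\theta_\beta\|_w^2+c\|D^{1/2}\nabla\theta_\beta\|_w^2
\le{}&C\Big(\|A\|_{1,\infty}\|\theta_\beta\|_w^2+\|F_\beta\|_w\|\theta_\beta\|_w+\sum_{|\gamma|\le k}h_\gamma^2\Big)\\
&+C\sum_{\gamma\prec\beta}\|D^{1/2}\pl_z\theta_\gamma\|_w^2 .
\end{align*}
Multiply by $\kappa_1^{\beta_3}$ and sum over $\beta$. If $\kappa_1>0$ is small in terms of $c$, $C$ and $k$, the last sum is absorbed by the left side. Integration in time gives \eqref{energy}.
\end{proof}

For $(P,w)=(\mathrm{Id},1)$ the proof needs only $A\in L^\infty_tW^{1,\infty}_{co}$, $\theta_\beta\in L^2_tH^1_0$, $F_\beta\in L^2_tL^2$ and $h_\beta\in L^2_t$. Indeed, $\pl_t\theta_\beta$ then lies in $L^2_tH^{-1}$, and the energy identity holds.

\begin{lem}\label{lnormal}
Under the assumptions of Theorem \ref{T3},
\[
\|W(t)\|_{m-1}^2+\int_0^t\|D^{1/2}\nabla W\|_{m-1}^2\lesssim\Lambda(0)+\int_0^tG .
\]
\end{lem}

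\begin{proof}
Use Lemma \ref{lmodel} with $(P,w)=(\mathrm{Id},1)$ and $k=m-1$. By \eqref{tame}, \eqref{emb} and \eqref{coef}, we have $\|F_\beta\|\lesssim G^{1/2}$ and $\|A\|_{1,\infty}+\|\theta_\beta\|+h_\beta\lesssim\Lambda^{1/2}$. It remains to sum over the cutoffs $\chi$.
\end{proof}

\subsection{Pressure estimates}\label{S33}

\begin{lem}\label{lq}
The pressure is given by
\begin{equation}\label{q}
\nabla q=(\mathrm{Id}-\PP)\big(B\cdot\nabla B-u\cdot\nabla u-\mu\curl(Ku)\big).
\end{equation}
Consequently $\|\nabla q\|_{m-1}\lesssim\Lambda$ and $G\lesssim\Lambda^2+\|f\|_{H^m}^2$.
\end{lem}

\begin{proof}
We have $-\Delta u=\curl(\curl u-Ku)+\curl(Ku)$, and the first term is admissible by \eqref{K}. So are $\pl_tu$ and the force. Applying $\mathrm{Id}-\PP$ to the momentum equation gives \eqref{q}. The bound follows from Propositions \ref{pL}\,(d) and \ref{pG}.
\end{proof}

\subsection{$L^\infty$ estimates}\label{S34}

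\begin{lem}\label{lY}
Under the assumptions of Theorem \ref{T3},
\[
\|W(t)\|_Y^2\lesssim\Lambda(0)+\int_0^tG .
\]
\end{lem}

\begin{proof}
Use Lemma \ref{lmodel} with $(P,w)=(\Theta,w_\delta)$ and $k=3$. By \eqref{wsup}, each weighted norm on the right of \eqref{energy} is at most the corresponding norm $\|\cdot\|_*$. The commutator estimate \eqref{Ycomm} and \eqref{coef} give
\[
\|F_\beta\|_*\lesssim\|F\|_Y+\big(\|A\|_Y+\|\pl_z(A_1,A_2)\|_{L^\infty}\big)\|V\|_Y\lesssim G^{1/2}.
\]
Note that no bound on $\pl_zA_3$ in $L^\infty$ is used. Likewise, by \eqref{Ycomm} with $a=g^{il}$,
\[
\|\theta_\beta\|_*+h_\beta\lesssim\|V\|_Y+\|H\|_Y\lesssim\Lambda^{1/2}.
\]
Hence, uniformly in $\delta>0$,
\[
\sum_{|\beta|\le3}\|Z^\beta\Theta V(t)\|_{w_\delta}^2\lesssim\Lambda(0)+\int_0^tG .
\]
Take the supremum over $\delta$ in each term, and use \eqref{wsup} and \eqref{Yeq}. The remaining norm $\|V(t)\|_4$ is bounded by Lemma \ref{lnormal}. Summing over the cutoffs completes the proof.
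\end{proof}

Lemmas \ref{lco}, \ref{lnormal}, \ref{lq} and \ref{lY}, combined with \eqref{UW}, prove Theorem \ref{T3}. \qed

\subsection{A stability estimate for the time derivative}

The following lemma is used only for Theorem \ref{T1}\,(ii).

\begin{lem}\label{lstab}
Let $\mu,\nu\in(0,1]$ and $T\le1$, and let $f\in E^4$ be admissible and independent of time. Let $U,U'\in C([0,T];L^2)$ solve \eqref{forced} and \eqref{bc} with forces $0$ and $f$ respectively. Suppose that $\cN_5(U)+\cN_5(U')\le R_1$ on $[0,T]$ and that $\nabla^2U,\nabla^2U'\in L^2(0,T;H^4_{co})$. Then
\[
\|(U'-U)(t)\|_{E^4}\le C(\Omega,\alpha,R_1)\big(\|(U'-U)(0)\|_{E^4}+t\|f\|_{E^4}\big).
\]
\end{lem}

\begin{proof}
A tilde denotes the primed quantity minus the unprimed one. Let $\mathcal E=\|\widetilde U\|_{E^4}$, and allow constants to depend on $R_1$. We have
\begin{equation}\label{diff}
\pl_t\widetilde U+\cA(U)\widetilde U+\cA(\widetilde U)U'+(\nabla\widetilde q,0)=D\Delta\widetilde U+f,
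\end{equation}
and every term lies in $L^2_tH^4_{co}$. By \eqref{emb}, $\|\widetilde U\|_{1,\infty}\lesssim\mathcal E$. Propositions \ref{pG} and \ref{pA}, together with \eqref{tame}, \eqref{mult} and \eqref{q}, give for $|I|\le4$
\[
\|[\cL^I,\cA(U)]\widetilde U\|+\|\cA(\widetilde U)U'\|_4+\|\nabla\widetilde q\|_3\lesssim\mathcal E .
\]
Taking the product $(\cdot,\cdot)_4$ of \eqref{diff} with $\widetilde U$, as in Lemma \ref{lco}, we find
\begin{equation}\label{st1}
\|\widetilde U(t)\|_4^2\lesssim\mathcal E(0)^2+\int_0^t\big(\mathcal E^2+\|f\|_{E^4}\mathcal E\big).
\end{equation}

Next, $\widetilde V$ solves \eqref{model} with coefficients $A_i$ and with sources $\widetilde F-\sum\widetilde A_iZ_iV'$ and $\widetilde H$. By \eqref{Fform} and \eqref{mult}, $\|\widetilde F\|_3\lesssim\mathcal E+\|f\|_{E^4}$ and $\|\widetilde H\|_3\lesssim\mathcal E$. By Propositions \ref{pG} and \ref{pA},
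\[
\|\widetilde A_iZ_iV'\|_3\lesssim\|\widetilde A\|_{L^\infty}\|V'\|_4+\|\widetilde A\|_3\|V'\|_{1,\infty}\lesssim\|\widetilde A\|_{E^3}\lesssim\mathcal E .
\]
By \eqref{mult}, $\|[Z^\beta,A_i]Z_i\widetilde V\|\lesssim\mathcal E$ for $|\beta|\le3$. Lemma \ref{lmodel} with $(P,w)=(\mathrm{Id},1)$ and $k=3$ now bounds $\|\widetilde W(t)\|_3^2$ by the right side of \eqref{st1}. By \eqref{UW}, the same bound holds for $\mathcal E(t)^2$. Gronwall's inequality gives
\[
\sup_{[0,t]}\mathcal E^2\lesssim\mathcal E(0)^2+t\|f\|_{E^4}\sup_{[0,t]}\mathcal E,
\]
which proves the lemma.
\end{proof}

\section{Proofs of Theorem \ref{T1} and Theorem \ref{T2}}\label{S4}

Theorem \ref{T3} concerns solutions that are smooth up to $t=0$, whereas our data need not satisfy \eqref{bc}. We begin by approximating the data.

\begin{lem}\label{lapp}
Let $m\ge5$, and let $U_0$ be admissible with $\cN_m(U_0)<\infty$. There are admissible $U_0^k\in C^\infty(\overline\Omega)$ that satisfy all the conditions in \eqref{bc}, converge to $U_0$ in $L^2$, and obey $\cN_m(U_0^k)\le C(1+\cN_m(U_0))$.
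\end{lem}

\begin{proof}
We treat $v=u_0$. For $B_0$, replace $K$ by $0$.

\emph{Step 1: smoothing.} On $\R^3_+$ let $h_s(y,z)=h(y,z+s)$ for $s>0$. The operators $Z_3^l$ and $z^l\pl_z^l$ define the same norms, and
\[
z^l\pl_z^lh_s=\Big(\frac z{z+s}\Big)^l(z^l\pl_z^lh)_s .
\]
So translation is uniformly bounded on each $H^k_{co}$. It is also uniformly bounded on $Y$. The terms with $l=0$ are controlled by \eqref{supz}, and for $l\ge1$ we use
\[
\frac1\delta\int_{\{z<\delta\}}\frac{z^2}{(z+s)^2}|g_s|^2\le\frac{\delta}{(\delta+s)^2}\int_{\{z<\delta+s\}}|g|^2\le\|g\|_*^2 .
\]
Translation commutes with $\nabla_{y,z}$ and maps $H^m_{co}$ into $H^m$. Split $v$ by a partition of unity and translate the pieces near $\Gamma$. We obtain fields in $H^m$ that converge to $v$ in $L^2$, with $\cN_m\lesssim\cN_m(v)$. Since $\cN_m(\cdot)\lesssim\|\cdot\|_{H^m}^2$, we may replace them by nearby smooth fields.

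Now apply $\PP$, which preserves smoothness and does not change the curl. Proposition \ref{pL}\,(d), \eqref{recover} and \eqref{emb} give $\cN_m(\PP h)\lesssim\cN_m(h)$. We may therefore assume that $v$ is smooth and admissible.

\emph{Step 2: the boundary condition.} Let $a=(\curl v-Kv)\times n$ on $\Gamma$, extended so as to be independent of $z$. By \eqref{supz}, $\|a\|_{H^3(\Gamma)}^2\lesssim\cN_m(v)$. For $0<s<r/2$ put $\psi(z)=\frac12z^2\rho(z/s)$ and
\[
\phi=\curl(\psi\,n\times a)=\psi'a+\psi\curl(n\times a).
\]
This field is divergence free. On $\Gamma$ it satisfies $\phi=0$ and $\pl_z\phi=a$, so that $\curl\phi\times n=-a$. Thus $v+\phi$ is admissible and satisfies \eqref{K}.

The function $\psi$ is supported in $z\le2s$, and $|Z_3^l\psi^{(i)}|\le C_{i,l}s^{2-i}$. Hence $\|\phi\|_{E^m}\to0$ as $s\to0$. Also $\nabla\phi-\psi''\,\nabla z\otimes a\to0$ in $W^{4,\infty}_{co}$, and so $\limsup_{s\to0}\|\nabla\phi\|_Y\lesssim\|a\|_{H^3(\Gamma)}$. Taking $s$ small completes the proof.
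\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We use the classical local theory for fixed $\mu,\nu>0$, in the following form. For admissible $H^1$ data and a smooth admissible force, problem \eqref{forced}, \eqref{bc} has a unique maximal strong solution in $C([0,T^*);H^1)\cap L^2_{loc}([0,T^*);H^2)$. It is smooth on $(0,T^*)\times\overline\Omega$, and its $H^1$ norm is unbounded if $T^*<\infty$. This follows by the Galerkin method and parabolic regularity, because the two Stokes operators associated with \eqref{bc} are self-adjoint, bounded below and elliptic. See \cite{ST,XXW}, and \cite{SS,XX} for the Navier condition.

(i) Let $U_0^k$ be given by Lemma \ref{lapp}. Let $D_k$ correspond to the coefficients $\max(\mu,1/k)$ and $\max(\nu,1/k)$, and set
\begin{equation}\label{dot}
\dot U_0^k=\PP\big(D_k\Delta U_0^k-\cA(U_0^k)U_0^k\big).
\end{equation}
The projection does not change the magnetic component, which is the curl of a field normal on $\Gamma$. Hence $U_0^k$ is a stationary solution of \eqref{forced} with force $-\dot U_0^k$. Let
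\[
f^k=-\rho(t/t_k)\,\dot U_0^k,
\]
where $t_k>0$ is so small that $\int_0^\infty\|f^k\|_{H^m}^2\,dt\le1/k$. Let $U^k$ be the maximal strong solution with coefficients $D_k$, data $U_0^k$ and force $f^k$. By uniqueness it equals $U_0^k$ for $t\le t_k$. It is therefore smooth up to $t=0$, and Theorem \ref{T3} applies.

We obtain $\Lambda(t)\le C_1+C\int_0^t\Lambda^2$, with $C_1=C_1(\Omega,\alpha,m,R)$. Put $T=\min(1,(2CC_1)^{-1})$. Then $\Lambda\le2C_1$ for $t\le T$, as long as the solution exists. Hence $T^*>T$, and by \eqref{apriori} and \eqref{emb} the solutions $U^k$ satisfy \eqref{main} with coefficients $D_k$, uniformly in $k$.

By the equation, $\pl_tU^k$ is bounded in $L^2(0,T;L^2)$. The Arzel\`a--Ascoli theorem gives a subsequence that converges in $C([0,T];L^2)$ to an admissible $U$. The norms in \eqref{main} are lower semicontinuous under this convergence, so $U$ satisfies \eqref{main}. The nonlinear terms converge weakly, and $f^k\to0$. If $\mu>0$, then $u^k$ converges weakly in $L^2(0,T;H^2)$, so the viscous term and the Navier condition pass to the limit. If $\mu=0$, the viscous term is $O(k^{-1/2})$ in $L^2(0,T;L^2)$. The same holds for $B$. Thus $U$ solves \eqref{mhd}--\eqref{ic}.

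For two solutions satisfying \eqref{main}, equation \eqref{diff} and Lemma \ref{lform} at order $0$ give $\frac d{dt}\|\widetilde U\|^2\lesssim(1+\|\nabla U'\|_{L^\infty})\|\widetilde U\|^2$. This proves uniqueness.

(ii) As in \eqref{dot}, $U_0$ is a stationary solution with force $-\dot U_0$. Lemma \ref{lstab} gives $\|U(h)-U_0\|_{E^4}\le Ch\|\dot U_0\|_{E^4}$. A second application, to $U$ and $U(\cdot+h)$ with $f=0$, gives
\[
\|U(t+h)-U(t)\|_{E^4}\le Ch\|\dot U_0\|_{E^4}.
\]
Divide by $h$ and let $h\to0$.
\end{proof}

\begin{rmk}\label{rDL}
The data in \cite{DL} satisfy $U_0\in E^m$ with $m\ge6$, $\nabla U_0\in W^{1,\infty}_{co}$ and $\dot U_0\in E^4$. For $\mu,\nu>0$, a Lipschitz solution with $\pl_tU\in L^\infty_tL^2$ is bounded in $H^2$ by elliptic regularity. So the conclusion of \cite{DL} can hold only if $U_0$ lies in $H^2$ and satisfies \eqref{bc}. For such data, \eqref{q} gives $\nabla q|_{t=0}\in H^4_{co}$, and the equations then give $\Delta U_0\in H^4_{co}$. The operator $\pl_i\pl_l-n_in_l\Delta$ is a first order conormal operator composed with $\nabla$. Hence $\nabla^2U_0\in H^4_{co}$ and $\nabla U_0\in E^4\subset Y$. Both parts of Theorem \ref{T1} therefore apply to these data.
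\end{rmk}

\begin{proof}[Proof of Theorem \ref{T2}]
Constants may now depend on $R$. We may assume that $\sigma>0$.

\emph{Step 1: the upper bounds.} Write $U=U^{\mu,\nu}$, $U'=U^{\mu',\nu'}$ and $\widetilde U=(v,b)$. Then $\widetilde U(0)=0$, and \eqref{diff} holds with right side $D'\Delta U'-D\Delta U$. All terms lie in $L^2_tH^4_{co}$, so we can take the product $(\cdot,\cdot)_3$ with $\widetilde U$. By Proposition \ref{pA}, \eqref{emb} and \eqref{mult}, for $|I|\le3$,
\[
\|[\cL^I,\cA(U)]\widetilde U\|+\|\cA(\widetilde U)U'\|_3+\|\cA(U)\widetilde U\|_2\lesssim\|\widetilde U\|_3 .
\]

Let $\bar\mu=\max(\mu,\mu')$. If $\bar\mu=0$ there is no viscous term. Otherwise, let $u_\flat$ be the velocity that belongs to the smaller viscosity (either one if $\mu=\mu'$). By Lemma \ref{lform},
\[
-(\mu'\Delta u'-\mu\Delta u,v)_3=\mu'\mathfrak a_3(u',v)-\mu\,\mathfrak a_3(u,v)=\bar\mu\,\mathfrak a_3(v,v)+(\mu'-\mu)\,\mathfrak a_3(u_\flat,v).
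\]
This identity uses the Navier condition only for a velocity whose viscosity is positive. By concavity of $s\mapsto s^{3/4}$, we have $|\mu'-\mu|\le\frac43\bar\mu^{1/4}\sigma$. Inequality \eqref{split} with $\delta=\bar\mu^{1/2}$ therefore gives
\[
|(\mu'-\mu)\,\mathfrak a_3(u_\flat,v)|\lesssim\sigma\big(\bar\mu^{1/2}\|\nabla v\|_3+\|v\|_3\big).
\]
The magnetic diffusion is treated in the same way. By \eqref{q},
\[
\|\nabla\widetilde q\|_2\lesssim\|\widetilde U\|_3+\bar\mu\|\nabla v\|_2+\sigma,
\]
and this controls the pressure term through Proposition \ref{pL}\,(c). The terms containing $\nabla v$ and $\nabla b$ are absorbed by \eqref{coer}. We arrive at
\[
\frac d{dt}(\widetilde U,\widetilde U)_3\lesssim(\widetilde U,\widetilde U)_3+\sigma^2,
\]
so $\|\widetilde U\|_3\lesssim\sigma$.

Now let $\delta=(\sigma/2)^{2/3}\le1$. Inequality \eqref{linf} gives $\|\widetilde U\|_{L^\infty}\lesssim\sigma^{2/3}$. Inequality \eqref{split} with $f=\pl_i\widetilde U$ and $\psi=\widetilde U$ gives $\|\nabla\widetilde U\|^2\lesssim\sigma^{1/3}\|\nabla\widetilde U\|+\sigma^{2/3}$. This proves \eqref{rates}.

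\emph{Step 2: optimality.} Let $\Omega$ be the unit ball and $\zeta=e_3\times x$. The ideal solution is the steady state $U^{0,0}=(\zeta,\zeta)$. Put $U=U^{\mu,\nu}$ and $\widetilde U=U-U^{0,0}$. Since $\Delta\zeta=0$,
\begin{equation}\label{ball}
\pl_t\widetilde U+\cA(U)\widetilde U+\cA(\widetilde U)U^{0,0}+(\nabla q,0)=D\Delta\widetilde U .
\end{equation}
Let $v=u-\zeta$ if $\epsilon=\mu$, and $v=B-\zeta$ otherwise. On $\Gamma$ we have $\curl\zeta\times n=2\zeta$ and $u\cdot\nabla n=u$. By \eqref{bc} and \eqref{K},
\[
n\times\curl v=c_0\zeta+O(|v|)\quad\text{on }\Gamma,
\]
with $c_0=2\alpha$ in the first case and $c_0=2$ in the second.

For small $\epsilon$, the field $\phi=\rho(z/\sqrt\epsilon)\,\zeta$ is admissible and equals $\zeta$ near $\Gamma$. Green's formula and the bound $\|v\|_{L^\infty}\lesssim\epsilon^{1/2}$ give
\[
-(\Delta v,\phi)=(v,\curl\curl\phi)+c_0\int_\Gamma|\zeta|^2+O(\epsilon^{1/2}).
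\]
The Lipschitz bound implies $|u\cdot n|+|B\cdot n|\lesssim z$, and hence
\[
|\phi|+|u\cdot\nabla\phi|+|B\cdot\nabla\phi|+\epsilon|\nabla^2\phi|\lesssim1 .
\]
Test the equation for $v$ in \eqref{ball} against $\phi$, move $\cA(U)$ onto the test function, and integrate over $[0,T]$. Since $c_0\ne0$, we find for small $\epsilon$ that
\[
\epsilon\lesssim\sup_{0\le t\le T}\int_{\{z<2\sqrt\epsilon\}}|\widetilde U|\,dx .
\]
By H\"older's inequality and the trace inequality on the spheres $z=\mathrm{const}$, the integral is at most a constant times each of
\[
\epsilon^{1/4}\|\widetilde U\|,\qquad
\epsilon^{1/2}\|\widetilde U\|_{L^\infty},\qquad
\epsilon^{1/2}\|\widetilde U\|^{1/2}\|\widetilde U\|_{H^1}^{1/2}.
\]
The first two give $\sup_t\|\widetilde U\|\gtrsim\epsilon^{3/4}$ and $\sup_t\|\widetilde U\|_{L^\infty}\gtrsim\epsilon^{1/2}$. The third, combined with $\|\widetilde U\|\lesssim\epsilon^{3/4}$, gives $\sup_t\|\widetilde U\|_{H^1}\gtrsim\epsilon^{1/4}$.
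\end{proof}

\end{document}
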